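\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\Gamma}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\trim}{trim}

\begin{document}

\title{Nielsen moves and hyperbolic $3$-manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2005 Kapovich and Weidmann showed that the fundamental group of a closed hyperbolic $3$-manifold has only finitely many Nielsen classes of generating $n$-tuples. We give an algorithm that decides whether two tuples lie in the same class, and so lists the classes without repetition. The algorithm also applies to every torsion-free locally quasiconvex hyperbolic group.
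\end{abstract}

\maketitle

Two $n$-tuples in a group are {\em Nielsen equivalent} if one is carried to the other by a sequence of moves, each of which inverts an entry or multiplies one entry by another. Nielsen's own method decides this relation in free groups (see \cite{LS}), and Louder \cite{Lo}, extending work of Zieschang, classified the generating tuples of surface groups. In dimension three the relation is a basic tool: the spine of a Heegaard handlebody determines a Nielsen class of generators, and such classes can distinguish Heegaard splittings \cite{LM}.

No algorithm works for all tuples in all hyperbolic groups. The tuples $(a_1,\dots,a_k,1)$ and $(a_1,\dots,a_k,g)$ are equivalent exactly when $g\in\langle a_1,\dots,a_k\rangle$, and that can be undecidable \cite{Ri}. For torsion-free locally quasiconvex hyperbolic groups and for closed hyperbolic $3$-manifold groups, Kapovich and Weidmann \cite{KW1}, \cite{KW2} proved that the rank is computable and that generating $n$-tuples fall into finitely many classes. Further finiteness theorems are in \cite{WW}. These results do not say how to recognize that two given tuples are {\em not} equivalent, and as far as we know that problem has remained open. We solve it for both families of groups (Theorem \ref{thm:main}). The corresponding step for Heegaard splittings is the passage from Li's finite list \cite{Li} to the lists without repetition of Johnson \cite{Jo} and of Colding, Gabai and Ketover \cite{CGK}.

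The plan of the proof has an analogue in the work of Freedman and Scharlemann \cite{FS} on the Goeritz group. They replace an isotopy of a Heegaard surface by a path of weak reductions, in which consecutive reductions can be made simultaneously. They then seek to give each reduction a class, by induction, that does not change along the path. We do something similar for a sequence of Nielsen moves, viewed as a motion of a graph. A short subgraph takes the place of a weak reduction, and a descent along shortcuts takes the place of their sweep-outs. The move that uses a shortcut is due to Arzhantseva and Ol'shanskii \cite{AO}. Enlarging a short subgraph one step at a time is the method of \cite{KW1}, \cite{KW2} and Souto \cite{So}. What is added here is the ability to do so along an entire path.

\section{Nielsen moves on graphs}\label{sect:moves}

Throughout, $G$ is a non-cyclic torsion-free hyperbolic group, given by a finite presentation, and $n\ge2$ is fixed. Let $S$ consist of the generators, their inverses and $1$. Let $X$ be the Cayley graph and $|g|$ the word length. A hyperbolicity constant $\delta$ for $X$ can be computed \cite{Pa}. We call a quantity {\em bounded} if an upper bound for it can be computed from the presentation, from $n$, and from whatever other data have been named.

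All other graphs are finite and have oriented edges labelled by $S$, with the reverse of an edge carrying the inverse label. The {\em size} of a graph is its number of edges. An edge path $p$ has a length $\ell(p)$ and a {\em value} $\bar p\in G$. An {\em arc} attached to a graph is a new path of positive length, meeting the graph only in its ends, which may coincide. It is {\em geodesic} if it is as short as its value permits.

\begin{defin}
A {\em carrier} is a connected graph of rank $n$ in which the values of the loops at a vertex exhaust $G$.
\end{defin}

A vertex and a maximal tree of a carrier give a generating $n$-tuple. Its Nielsen class does not depend on these choices, because conjugation of a generating tuple is a composition of Nielsen moves.

\begin{defin}
Suppose a path $p$ in $\G$ crosses the edge $e$ exactly once. Attach an arc $s$ with the same ends and value as $p$, and delete $e$. The passage from $\G$ to $\G+s-e$ is an {\em exchange}.
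\end{defin}

An exchange comes with a homotopy equivalence that preserves values: send $e$ around the rest of the closed path $ps^{-1}$. We will need to keep part of the graph fixed.

\begin{defin}
A {\em frame} is a graph $K$, possibly empty, in which every component contains a cycle. The components are its {\em blocks}, and the {\em group} of a block is the group of values of its loops at a vertex. A {\em $K$-carrier} is a carrier containing $K$. Edges outside $K$ are {\em free}, and a {\em hair} is a free edge with a valence one endpoint not in $K$. A {\em $K$-move} is an exchange that deletes a free edge, or the addition or removal of a hair. These moves generate {\em $K$-equivalence}.
\end{defin}

Let $J$ be a connected frame with a base vertex and with group $H$, and put $r=n-b_1(J)$. Write $J(g_1,\dots,g_r)$ for $J$ with $r$ closed arcs, called {\em petals}, attached at the base vertex and having values $g_i$. The {\em elementary moves} replace some $g_i$ by $g_i^{-1}$, by $g_ig_j$ with $j\ne i$, or by $g_ih$ with $h\in H$.

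\begin{lemma}\label{lemma:rose}
Every $J$-carrier is $J$-equivalent to some $J(g_1,\dots,g_r)$, and two of these are $J$-equivalent if and only if they differ by elementary moves. Two carriers are $\emptyset$-equivalent if and only if they determine the same Nielsen class.
\end{lemma}

\begin{proof}
Extend a maximal tree of $J$ to one of the carrier. Exchange each free edge outside the tree along its based loop, and remove hairs. This proves the first claim.

Elementary moves are realized by exchanges. Conversely, a sequence of $J$-moves gives an automorphism of $\pi_1(J)*F_r$ that fixes $\pi_1(J)$ pointwise. Such an automorphism is a product of elementary ones, since Nielsen reduction \cite[I.2]{LS} never needs to alter an entry of length one. The last claim is proved in the same way, with a vertex in place of $J$.
\end{proof}

\section{Large subgroups}\label{sect:large}

A {\em fibre} in $G$ is a finitely generated subgroup $F$ that is the kernel of an epimorphism $G_0\to\Z$, where $G_0$ is normal of finite index in $G$. A {\em virtual fibre} is a subgroup containing a fibre with finite index. From now on we assume:
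\begin{equation}
\text{\em every finitely generated subgroup is quasiconvex or a virtual fibre.}\tag{$*$}
\end{equation}
This holds by definition if $G$ is locally quasiconvex. It holds for closed hyperbolic $3$-manifold groups by the tameness theorem \cite{Ag}, \cite{CG} and Canary's covering theorem \cite{Ca}.

\begin{defin}
A finitely generated subgroup is {\em large} if it has finite index or is a virtual fibre. A block is large if its group is. A frame is {\em large} if some block is large, and {\em narrow} otherwise.
\end{defin}

The large subgroups are those whose limit set is all of $\partial G$, so a block containing a large block is large. The groups of a narrow frame are quasiconvex and of infinite index.

We can tell which case a given subgroup $H$ is in by running two searches. One halts exactly when $H$ is quasiconvex and returns a quasiconvexity constant \cite{Ka}. Membership in $H$ and finiteness of its index are then decidable \cite{KMW}. The other looks for $G_0$, an epimorphism $\theta:G_0\to\Z$, an element $t$ with $\theta(t)=1$, and a finite set $T\subset H\cap\ker\theta$ such that $T\cup\{t\}$ generates $G_0$ and $t$ normalizes $\langle T\rangle$. If it succeeds, then $\theta(H\cap G_0)$ tells us whether $H$ has finite index or is a virtual fibre.

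Two distinct fibres in the same $G_0$ have a product of finite index. Let $H$ be a virtual fibre containing $F$, and let $N\supset G_0$ be the normalizer of $F$. Then $H\subset N$, for otherwise $H$ would have finite index. Since $F$ has finitely many conjugates, we can compute a normal subgroup $G_1\subset G_0$ of finite index in $G$ with
\begin{equation}\label{eq:G1}
G_1\subset F\cdot gFg^{-1},\quad\text{and so}\quad G_1g\subset FgF,\qquad\text{for all } g\notin N.
\end{equation}

\begin{prop}\label{prop:one}
Let $J$ be a large connected frame. Then $J$-equivalence is decidable, and every $J$-carrier is $J$-equivalent to one of size bounded in terms of $J$.
\end{prop}

\begin{proof}
By Lemma \ref{lemma:rose} we may work with tuples $(g_1,\dots,g_r)$ which together with $H$ generate $G$.

{\bf Case 1: $H$ has finite index, or $H$ is a virtual fibre and $N\neq G$.}
In the first situation let $G_1$ be the normal core of $H$. In the second take $G_1$ from \eqref{eq:G1}. Some $g_i$ then lies outside $N$. It can be multiplied by any element of $G_1$, and so can every other petal, since $G_1\subset\langle H,g_i\rangle$. In both situations, therefore, the $J$-classes correspond to orbits of the elementary moves in the finite set $(G/G_1)^r$. Both claims follow.

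{\bf Case 2: $H$ is a virtual fibre and $N=G$.}
Now $G/F$ is virtually cyclic. Dividing by its maximal finite normal subgroup gives an epimorphism $\pi:G\to D$, where $D$ is $\Z$ or the infinite dihedral group, and $G_0\cap\ker\pi=F$. Regard $D$ as a group of maps $x\mapsto\pm x+a$, $a\in\Z$, with the finite group $\pi(H)$ fixing $0$. Call $a$ the {\em height} of such a map.

Since petals may be multiplied by $F$, only their images in $(G/G_0)\times D$ matter. The Euclidean algorithm brings the images in $D$ to one of two standard forms.
\begin{enumerate}
\item If $D=\Z$ or $\pi(H)\ne1$, all petals are translations, with heights $(1,0,\dots,0)$.
\item Otherwise $g_1$ is a reflection, the others are translations, and the heights are $(0,1,0,\dots,0)$.
\end{enumerate}
This gives a representative of bounded size.

Let $\cA$ be the finitely generated group of automorphisms of $\pi_1(J)*F_r$ generated by the elementary moves. Let $\cA_1$ be the stabilizer of the standard homomorphism to $D$. It remains to compute the image of $\cA_1$ in the permutation group of the finite set $(G/G_0)^r$.

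Let $\epsilon$ be the orientation character of the standard homomorphism, and let $\cA_0\subset\cA$ be its stabilizer. This subgroup has finite index, so generators for it can be computed. It acts linearly on the $\epsilon$-twisted integral cocycles that vanish on $\pi_1(J)$. These form a lattice $\Z^r$, with the heights as coordinates. Let $L$ be the image of $\cA_0$ in $GL_r(\Z)$.

In form (1), the moves among petals show that $L=GL_r(\Z)$. In form (2), $L$ fixes the cocycle $(1-\epsilon)/2=(1,0,\dots,0)$. The moves among $g_2,\dots,g_r$ and the moves $g_1\to g_jg_1$ show that $L$ is the full stabilizer $\Z^{r-1}\rtimes GL_{r-1}(\Z)$ of this vector.

In either form $L$ has a known finite presentation, and the stabilizer in $L$ of the standard vector of heights has a known finite generating set. So $\cA_1$ is generated by finitely many computable elements together with $\ker(\cA_0\to L)$, and this kernel is the normal closure in $\cA_0$ of a computable finite set. The image of $\cA_1$ in a finite permutation group on which $\cA_0$ acts is therefore computable.
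\end{proof}

\begin{prop}\label{prop:two}
If a frame $K$ consists of two large blocks $J_1,J_2$, then every $K$-carrier is $K$-equivalent to one of size bounded in terms of $K$.
\end{prop}

\begin{proof}
As in Lemma \ref{lemma:rose}, we may assume that the free edges form one arc, of value $g$, between the base vertices, and petals $g_i$ at $J_1$. Let $H_1,H_2$ be the groups of the blocks and put $H_2'=gH_2g^{-1}$. We may multiply $g$ on the left by $H_1$ and the petals, and on the right by $H_2$. We may multiply a petal by $H_1$, by $H_2'$ and by the other petals. If either $H_i$ has finite index the claim is clear, after sliding the petals along the arc if need be. So let $F_i\subset H_i$ be fibres in a common $G_0$, and let $N$ be the normalizer of $F_1$.

If $gF_2g^{-1}\ne F_1$, the product of these two groups is one of finitely many subgroups of finite index. We use $F_1gF_2$ to bound $g$, and then this product to bound the petals.

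Suppose $gF_2g^{-1}=F_1$, so that $H_2'\subset N$. If $N\ne G$, some petal lies outside $N$. By \eqref{eq:G1} we can bound that petal, and then everything else.

Finally let $N=G$, with $\pi$ as above. If $\pi(H_2')$ is trivial, put the petals in standard form and bound them. With $H_1$ they generate a subgroup of bounded index, which lets us bound $g$. The case $\pi(H_1)=1$ is symmetric. Otherwise $\pi(H_1)$ contains $x\mapsto -x$ and $\pi(H_2')$ contains some $x\mapsto k-x$. Make the petals translations, with heights $(a,0,\dots,0)$, and put $a=0$ if there are no petals. Then $\gcd(a,k)=1$. When there is a petal we can replace $a$ by $a\pm k$, or $k$ by $k\pm2a$, and if $ak\ne0$ one of these lowers $|a|+|k|$. So we reach $|a|+|k|=1$. All images in $D$ are now bounded, and multiplication by $F_1$ finishes the proof.
\end{proof}

\section{Shortcuts}\label{sect:short}

Fix a narrow frame $K$. In this section and the Appendix, bounds may depend on $K$.

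Let $\Delta$ be a graph containing $K$, and let $\Delta/K$ be the result of collapsing all of $K$ to one vertex. A set $Z$ of free edges is {\em dependent} if it contains a cycle of $\Delta/K$. In that case $[Z]$ denotes the frame obtained from $K\cup Z$ by discarding any components that are trees. The {\em girth} of $\Delta$ is the least size of a dependent set. The {\em weight} $w$ of a graph or a path is its number of free edges, counted with multiplicity for a path.

A graph is {\em trim} if it has no hairs, and $\trim\Delta$ is the result of removing hairs until none remain. A {\em segment} is a path of distinct free edges whose interior vertices have valence two and lie outside $K$. A maximal segment is a {\em strand}. A trim subgraph of a $K$-carrier that contains $K$ has at most $3n$ strands, since its quotient by $K$ has rank at most $n$.

\begin{defin}
For a path $p$, let $b(p)$ be the number of free edges that it crosses more than once, and put $\cost(p)=|\bar p|+b(p)+1$. An {\em $R$-shortcut} is a pair $(p,q)$ in which $q$ is a subpath of $p$ and a segment, the rest of $p$ crosses no edge of $q$, and
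\[\ell(q)\ge R\cost(p).\]
If $\G$ is trim, the resulting {\em $R$-child} of $\G$ is $\trim(\G+s-e)$, where $s$ is a geodesic arc with the ends and value of $p$, and $e$ is any edge of $q$.
\end{defin}

All of $q$ disappears in the child, so the child has weight at most $w(\G)-(R-1)$. The next three statements show that carriers of large girth have children.

\begin{lemma}\label{lemma:axis}
If $h\ne1$ preserves a $\sigma$-quasiconvex set $Y\subset X$, then every geodesic $[x,hx]$ passes within a distance of $Y$ that is bounded in terms of $\sigma$.
\end{lemma}

\begin{proof}
Let $A_h$ be the {\em axis} of $h$, meaning the union of the geodesics that join its fixed points in $\partial G$. It lies in a bounded neighborhood of $Y$. If $[x,hx]$ stays far from $A_h$, then a shortest geodesic from $x$ to $A_h$ and its translate by $h$ run together for a long time. So there is a vertex $z$, far from $A_h$, for which $d(z,hz)$ is at most a fixed multiple of $\delta$. But $d(z,A_h)=d(1,A_{z^{-1}hz})$, and this is bounded, because $z^{-1}hz$ is one of finitely many elements of infinite order.
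\end{proof}

A {\em transit} of a path is a maximal subpath in $K$, possibly a single vertex. A path is {\em taut} if it has no subpath $e\gamma e^{-1}$ with $e$ free and $\gamma$ either empty or a transit of trivial value. Any path can be made taut without changing its ends or its value. The {\em track} of a path is its lift to $X$, with each transit replaced by a geodesic. A path is {\em plain} if it has the form $\alpha\gamma\beta$, where $\gamma$ lies in $K$ and $\alpha,\beta$ are free paths that embed in $\Delta/K$. Any of the three may be absent.

\begin{lemma}\label{lemma:track}
For each $R$ there are bounded $\Lambda$ and $C$ with the following property. Let $\Delta\supset K$ be a trim subgraph of a $K$-carrier, of girth greater than $2\Lambda$. Suppose it has no $R$-shortcut $(p,q)$ with $p$ plain and $w(p)\le\Lambda$. Then the track of every taut path in $\Delta$ is a $(C,C)$-quasigeodesic.
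\end{lemma}

\begin{proof}
We show that subpaths of tracks of length at most $\Lambda$ are quasigeodesics, with constants that do not depend on $\Lambda$. The lemma then follows from the local-to-global principle \cite[Chapter 3]{CDP} by taking $\Lambda$ large.

Let $p=\alpha\gamma\beta$ be plain with $w(p)\le\Lambda$. By the girth hypothesis, $\beta$ may begin by retracing a terminal part $\alpha_0$ of $\alpha$, but otherwise the two share no edge. The free edges that $p$ crosses once therefore form at most $2(3n+1)\le8n$ segments. None of these gives a shortcut, so
\begin{equation}\label{eq:plain}
w(p)\le 2b(p)+8nR\cost(p).
\end{equation}
In particular, free paths of length at most $\Lambda$ without backtracking are uniform quasigeodesics.

Lift a vertex of a block to $X$, and let $Y$ be the set of ends of the lifts of paths in the block that start there. This set is quasiconvex, with a bounded constant. Suppose an embedded free path $\beta$ of length at most $\Lambda$ leaves the block, and that its lift starts on $Y$ and ends at $v$. Precede $\beta$ by a path in the block that starts at the point of $Y$ nearest to $v$. Then \eqref{eq:plain} gives
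\begin{equation}\label{eq:diverge}
\ell(\beta)\le 8nR\,(d(v,Y)+1).
\end{equation}

Now take a subpath of a track, of length at most $\Lambda$, from $u$ to $v$. It meets at most one transit, since a taut free path between two transits contains a dependent set. If it meets none, \eqref{eq:plain} applies. Otherwise it has the form $\alpha\gamma\beta$, with $\gamma$ a geodesic lying near some such $Y$. Since $\ell(\gamma)\le d(u,v)+\ell(\alpha)+\ell(\beta)$, it suffices to bound $\ell(\alpha)+\ell(\beta)$ linearly in $d(u,v)$.

If $\alpha$ or $\beta$ is absent, use \eqref{eq:diverge}. If $\ell(\alpha_0)$ is below a threshold to be chosen, use \eqref{eq:plain}. Otherwise let $x$ be the start of $\alpha_0$ in the lift of $\alpha$. The corresponding point in the lift of $\beta$ is $hx$, where $h$ preserves $Y$, and $h\ne1$ by tautness. By Lemma \ref{lemma:axis}, $[x,hx]$ passes near $Y$. By \eqref{eq:diverge} and the stability of quasigeodesics, the geodesics $[u,x]$ and $[hx,v]$ stay far from $Y$ once the threshold is large enough. Geodesic quadrilaterals are thin, so $[u,v]$ passes near $Y$. Hence $d(u,v)$ is at least $d(u,Y)+d(v,Y)$ minus a bounded amount, and \eqref{eq:diverge} gives the estimate. The threshold does not depend on $\Lambda$.
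\end{proof}

\begin{cor}\label{cor:exists}
For each $R$ there is a bounded $\Lambda(R)$ such that every trim $K$-carrier of girth greater than $\Lambda(R)$ has an $R$-shortcut $(p,q)$ with $\ell(p)\le\Lambda(R)$, in which the free edges crossed once by $p$ form at most $8n$ segments.
\end{cor}

\begin{proof}
Suppose Lemma \ref{lemma:track} applies to the carrier, and fix a vertex. Each element of $S$ is the value of a taut loop there, of bounded weight. If the girth is large, each nonconstant such loop has the form $\alpha\gamma\alpha^{-1}$, where $\alpha$ is the unique short path to $K$ and $\gamma$ is a loop in a block. Then the group of that block is $G$, contrary to the narrowness of $K$.

So there is a shortcut with $p$ plain and of bounded weight. Since $|\bar p|\le\ell(q)$, the value of its transit has bounded word length. The groups of the blocks are quasiconvex, so the transit can be replaced by one of bounded length.
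\end{proof}

Next we compare children with one another. Call trim $K$-carriers {\em neighbors} if they are equal, or if they have the form $\trim(\Delta-e)$ and $\trim(\Delta-e')$, where $\Delta$ contains a closed path of trivial value that crosses each of the free edges $e,e'$ exactly once. Neighbors are $K$-equivalent. Conversely, trimming the two sides of a $K$-move gives neighbors.

\begin{lemma}\label{lemma:children}
Let $R\ge6$. Any two $R$-children of a trim $K$-carrier $\G$ have a common neighbor of weight at most $w(\G)-(R/3-2)$.
\end{lemma}

\begin{proof}
Let the child $\G_i$ come from $(p_i,q_i)$, with new arc $s_i$, and suppose $\cost(p_1)\le\cost(p_2)$. The ends of $p_1$ cut $q_2$ into at most three pieces. The longest, $q$, has length at least $R\cost(p_2)/3>b(p_1)$. So it contains an edge $e_2$ that $p_1$ crosses at most once. Let $e_1$ be any edge of $q_1$.

If $p_1$ crosses $e_2$ once, take $\trim(\G+s_1-e_2)$. It is a neighbor of $\G_1$ by means of the closed path $p_1s_1^{-1}$. It is a neighbor of $\G_2$ by means of the same closed path, with $e_2$ rerouted around $p_2s_2^{-1}$.

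If $p_1$ does not cross $e_2$, take $\trim(\G+s_1+s_2-e_1-e_2)$. It is a neighbor of $\G_2$ by means of $p_1s_1^{-1}$. It is a neighbor of $\G_1$ by means of $p_2s_2^{-1}$, with $e_1$ rerouted around $p_1s_1^{-1}$; this path still crosses $e_2$ once.

In both cases $q$ is trimmed away and at most $2\cost(p_2)$ edges are added.
\end{proof}

A {\em $c$-exchange} on a trim $K$-carrier is an exchange that deletes a free edge and has $\ell(p),\ell(s)\le c$, followed by trimming. It removes only edges of $p$. Indeed, the strand of $\G+s$ through the deleted edge lies on $p$. A second strand is lost only if the first is a loop at the end of a stem. Then $p$ must run along the stem in order to reach $s$.

\begin{lemma}\label{lemma:transport}
Let $R\ge2$. Suppose $\G'$ is obtained from $\G$ by a $c$-exchange, and $\G$ has an $R(c+2)(4c+1)$-shortcut. Then some $R$-child of $\G$ is a neighbor of some $R$-child of $\G'$.
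\end{lemma}

\begin{proof}
Let the exchange use $p_0,s_0,e_0$, and let $(p,q)$ be the shortcut. The vertices of $p_0$ cut $q$ into at most $c+2$ pieces. The longest, $q'$, contains no edge of $p_0$.

If an end of $p$ lies on $p_0$, prolong $p$ along $p_0$ to an end of $p_0$. Call the result $\tilde p$. Rerouting $e_0$ around $p_0s_0^{-1}$ and cancelling backtracks gives a path $p'$ in $\G'$ with the same ends and value. Both paths have cost at most $\cost(p)+4c$. So $(\tilde p,q')$ and $(p',q')$ are $R$-shortcuts in $\G$ and $\G'$. Use the same arc $s$ and the same edge $e\subset q'$ for both. The closed path $p_0s_0^{-1}$ in $\G+s+s_0-e$ shows that the two children are neighbors.
\end{proof}

Neighbors may differ along a very long path. The last fact we need, proved in the Appendix, breaks such a difference into bounded steps.

\begin{prop}\label{prop:factor}
There is a bounded $c$ such that any two neighbors $\G,\G'$ are joined by a sequence of trim $K$-carriers of weight at most $\max\{w(\G),w(\G')\}+c$, in which any two consecutive terms either
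\begin{itemize}
\item differ by a $c$-exchange, in one direction or the other, or
\item contain a common dependent set $Z$ of size at most $c$ and are $[Z]$-equivalent.
\end{itemize}
\end{prop}

\section{Paths of reductions}\label{sect:paths}

\subsection{The strategy}
A sequence of Nielsen moves between two given carriers may pass through arbitrarily big ones. We will not try to control these directly. Instead we record, at each moment, a frame of bounded size inside the moving carrier. At first the frame is empty.

While the frame is narrow, we replace the motion by one along which a bigger frame can always be seen. The bigger frame has to change from time to time, but only by bounded steps. This is our version of the circle of weak reductions in \cite[Section 4]{FS}, and a step through the union of two frames is our version of their shuffle. After $2n$ rounds every frame is large, and Section \ref{sect:large} then assigns it a class.

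\subsection{Framed carriers}
A {\em framed carrier} is a pair $(\G,K)$ in which $\G$ is a $K$-carrier. Its frame has {\em depth}
\[d(K)=2\,(n-b_1(K))+b_0(K),\]
which lies between $1$ and $2n$. If $K\subset K'$ then $d(K')\le d(K)$, with equality exactly when $K'$ is $K$ with trees attached. When the inequality is strict, we call $K'$ a {\em reduction} of $K$. Each $[Z]$ is a reduction, and each reduction contains some $[Z]$.

\begin{defin}
A {\em $\mu$-path} is a sequence of framed carriers, all with frames of size at most $\mu$, in which consecutive terms differ, in one direction or the other, by one of these steps:
\begin{enumerate}
\item[(S1)] a $K$-move, with the frame $K$ unchanged;
\item[(S2)] an enlargement of the frame, with the carrier unchanged;
\item[(S3)] an exchange with $p\subset K$ and $\ell(p),\ell(s)\le\mu$, the new frame being $K+s-e$.
\end{enumerate}
\end{defin}

There is no restriction on the size of the carriers. A step (S3) preserves the depth of the frame and the groups of its blocks. It also commutes with $K$-equivalence: performing it in two $K$-equivalent carriers gives $(K+s-e)$-equivalent carriers, since any path through $e$ can be rerouted.

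\subsection{Passing to reductions}

\begin{thm}\label{thm:reduce}
Let $K$ be a narrow frame.
\begin{enumerate}
\item Every $K$-carrier is $K$-equivalent to one containing a reduction of $K$ of size bounded in terms of $K$.
\item Let $\G_1,\G_2$ be $K$-equivalent, and let $K_i\subset\G_i$ be reductions of $K$ of size at most $\mu$. Then $(\G_1,K_1)$ and $(\G_2,K_2)$ are joined by a $\mu'$-path in which every frame is a reduction of $K$. Here $\mu'$ is bounded in terms of $K$ and $\mu$.
\end{enumerate}
\end{thm}

\begin{proof}
For (1), trim the carrier and pass repeatedly to a $2$-child. By Corollary \ref{cor:exists} this can continue until the girth is at most $\Lambda(2)$. It must stop, because the weight decreases.

The proof of (2) is a confluence argument in the manner of Newman \cite{Ne}. Take $c$ from Proposition \ref{prop:factor}, and put
\begin{gather*}
R=3c+9,\qquad R'=\max\{8nR+2,\ R(c+2)(4c+1)\},\\
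E=\max\{c,\Lambda(R')\},\qquad \lambda=\max\{\mu,E\},\qquad \nu=\lambda+2c.
\end{gather*}
Let $\mu'$ be the size of $K$ plus $2\nu+4E$. Two framed carriers whose frames are reductions of $K$ are in the same {\em class} if they are joined by a $\mu'$-path of such framed carriers.

If $Z,Z'\subset\G$ are dependent sets of size at most $\nu+2E$, then $(\G,[Z])$ and $(\G,[Z'])$ are each one step from $(\G,[Z\cup Z'])$. So a $K$-carrier $\G$ of girth at most $\nu$ has a well-defined class $\langle\G\rangle$. Suppose $\G$ and $\G'$ both have girth at most $\nu$. Then $\langle\G\rangle=\langle\G'\rangle$ in each of two situations:
\begin{enumerate}
\item[(i)] they contain a common dependent set $Z$ of size at most $\nu+2E$ and are $[Z]$-equivalent;
\item[(ii)] $\G'$ is obtained from $\G$ by an $E$-exchange.
\end{enumerate}
The first uses only steps (S1). For the second, let $Z$ consist of a shortest cycle of $\G/K$ and the free edges of $p$. The exchange is a step (S3) for the frame $[Z]$, or a step (S1) if $p$ lies in a discarded tree. The trimming that follows is covered by (i).

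We now define a class $\kappa(\G)$ for every trim $K$-carrier, by induction on weight. If the girth is at most $\lambda$, put $\kappa(\G)=\langle\G\rangle$. Otherwise let $\kappa(\G)$ be the value of $\kappa$ on an $R$-child, which exists by Corollary \ref{cor:exists}. We prove three statements together, for carriers of weight at most $W$, by induction on $W$.
\begin{enumerate}
\item[(a)] The choice of child does not matter.
\item[(b)] If $\G$ has girth at most $\nu$, then $\kappa(\G)=\langle\G\rangle$.
\item[(c)] $\kappa$ is unchanged by the two kinds of step in Proposition \ref{prop:factor}.
\end{enumerate}
By that proposition and (c) for $W-1$, we may assume that {\em $\kappa$ agrees on neighbors of weight at most $W-1-c$.}

\medskip
{\em Proof of (a).} Two children, and the common neighbor given by Lemma \ref{lemma:children}, all have weight at most $W-(R/3-2)=W-1-c$.

\medskip
{\em Proof of (b).} We may assume that the girth exceeds $\lambda$. Let $Z$ be a shortest cycle of $\G/K$; it is a union of strands. Take an $R'$-shortcut $(p,q)$ from Corollary \ref{cor:exists}. We find an $R$-child, obtained by an exchange along $p$, that has girth at most $\nu$. Then (a), the inductive hypothesis and (ii) give the claim.

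If $p$ crosses once some segment outside $Z$ of length at least $R\cost(p)$, use that segment. The child still contains $Z$. Otherwise $q\subset Z$, and $p$ has at most $(8nR+1)\cost(p)$ free edges outside $Z$. Use $q$. Modulo $K$, the graph $Z\cup p\cup s$ has at least two independent cycles, so it is still dependent after $q$ is removed. What remains has no more free edges than $Z$, because $\ell(q)\ge(8nR+2)\cost(p)$.

\medskip
{\em Proof of (c).} A step of the second kind is covered by (i). So let $\G'$ be obtained from $\G$ by a $c$-exchange. Suppose one of them has a dependent set of size at most $\lambda$. Adjoin $p$ and $s$ to it and count cycles as above: the other has girth at most $\nu$. Then (b) and (ii) apply. If both have girth greater than $\lambda$, Corollary \ref{cor:exists} and Lemma \ref{lemma:transport} give children of $\G$ and $\G'$ that are neighbors. These have weight at most $W-1-c$, so $\kappa(\G)=\kappa(\G')$.

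\medskip
This completes the induction. It follows that $\kappa$ agrees on all neighbors, so $\kappa(\trim\G_1)=\kappa(\trim\G_2)$. Each $K_i$ contains a cycle of $\G_i/K$ of size at most $\lambda$. So $(\G_i,K_i)$ lies in the class $\langle\trim\G_i\rangle=\kappa(\trim\G_i)$.
\end{proof}

\begin{cor}\label{cor:large}
Let $\G,\G'$ be carriers of size at most $m$ with the same Nielsen class. Then $(\G,\G)$ and $(\G',\G')$ are joined by a $\mu$-path in which every frame is large, with $\mu$ bounded in terms of $m$.
\end{cor}

\begin{proof}
By Lemma \ref{lemma:rose} there is an $m$-path that shrinks the frame to $\emptyset$, makes a sequence of $\emptyset$-moves, and enlarges the frame to $\G'$. Suppose inductively that we have a $\mu$-path in which every narrow frame has depth at most $d$. Call a frame {\em bad} if it is narrow of depth exactly $d$. We remove the bad frames at the price of a bounded increase in $\mu$. Since only finitely many frames have size at most $\mu$, the bounds in Theorem \ref{thm:reduce} can be taken uniformly. After $2n$ rounds no narrow frames remain.

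First consider a step (S2) between bad frames $K\subset K'$ in a carrier $\G_0$. Theorem \ref{thm:reduce}(1) gives a carrier $\G_1$, $K'$-equivalent to $\G_0$, containing a bounded reduction $K''$ of $K'$. This is also a reduction of $K$. Replace the step by the detour
\[(\G_0,K)\ \cdots\ (\G_1,K),\ (\G_1,K''),\ (\G_1,K')\ \cdots\ (\G_0,K'),\]
where the dots stand for steps (S1).

Next consider a step (S3) from a bad frame $K$ to $K'$. Make $K$-moves until a bounded reduction of $K$ appears, and enlarge the frame to that reduction. Perform the exchange there, shrink the frame to $K'$, and return by $K'$-moves.

Now each maximal run of bad frames has a constant frame $K$. It is entered and left by steps (S2), and the frames just outside it are reductions of $K$. Indeed a subframe of a bad frame is bad, and so is a bad frame with trees attached. Replace the run by the path of Theorem \ref{thm:reduce}(2). Every frame on that path is large or has depth less than $d$.
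\end{proof}

\section{The algorithm}

\begin{thm}\label{thm:main}
There is an algorithm that takes a finite presentation of a torsion-free hyperbolic group $G$ satisfying $(*)$, together with two generating $n$-tuples, and decides whether the tuples are Nielsen equivalent. In particular this applies if $G$ is locally quasiconvex, or is the fundamental group of a closed hyperbolic $3$-manifold.
\end{thm}

\begin{proof}
If $G$ is cyclic, all generating $n$-tuples are equivalent, so we keep our standing assumptions. Represent the tuples by carriers $\G,\G'$ and compute $\mu$ from Corollary \ref{cor:large}. Let $B_0\ge\mu$ exceed the bounds of Propositions \ref{prop:one} and \ref{prop:two} for all frames of size at most $\mu$, and put $B=B_0+\mu$.

Let $\mathcal N$ be the finite graph whose vertices are the carriers of size at most $B$. Two are joined by an edge if they differ by an exchange with $\ell(p),\ell(s)\le\mu$, or if they contain a common large connected frame $J$ and are $J$-equivalent. By Section \ref{sect:large}, $\mathcal N$ can be constructed. Carriers in the same component have the same Nielsen class. We show that if $\G$ and $\G'$ have the same Nielsen class, then they lie in the same component.

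Let $(\G_0,K)$ be a framed carrier with $K$ large and of size at most $\mu$. Borrowing a word from \cite{FS}, define its {\em cloud} to be the set of vertices of $\mathcal N$ that are $J$-equivalent to $\G_0$ for some large block $J$ of $K$. The cloud is nonempty by Proposition \ref{prop:one}. The vertices belonging to one block are pairwise adjacent. By Proposition \ref{prop:two}, any two large blocks have a vertex in common. So the cloud lies in a single component of $\mathcal N$.

This component is unchanged along the path given by Corollary \ref{cor:large}.
\begin{itemize}
\item A step (S1) is a $J$-move for every block $J$, so it does not change the cloud.
\item In a step (S2), a large block $J$ of the smaller frame lies in a large block $J'$ of the bigger one. A $J'$-equivalence is a $J$-equivalence, so the two clouds meet.
\item For a step (S3), choose a large block $J$. If the exchange takes place in another block, it is a $J$-move, and the clouds meet. If it takes place in $J$, perform it in a $J$-equivalent carrier of size at most $B_0$. This gives an edge of $\mathcal N$ between the two clouds.
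\end{itemize}
The first cloud contains $\G$ and the last contains $\G'$.
\end{proof}

\begin{cor}\label{cor:list}
For $G$ as in Theorem \ref{thm:main} and each $n$, one can compute a list containing exactly one generating $n$-tuple from each Nielsen class. One can decide whether a generating tuple is equivalent to a tuple with a trivial entry. One can also compute the least number of trivial entries that must be appended to two generating $n$-tuples to make them equivalent.
\end{cor}

\begin{proof}
Start with the empty frame and apply Theorem \ref{thm:reduce}(1) until the frame is large. Then apply Proposition \ref{prop:one}. This shows that every Nielsen class has a carrier of bounded size, which recovers the finiteness theorem of Kapovich and Weidmann. List these carriers and remove repetitions by Theorem \ref{thm:main}.

For the second claim, compare the tuple with the list for $n-1$, with a trivial entry appended. For the third, note that $n$ trivial entries always suffice, and test each smaller number.
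\end{proof}

\begin{cor}
Let $M$ be a closed orientable hyperbolic $3$-manifold. One can decide whether two Heegaard handlebodies in $M$ determine the same Nielsen class. One can also decide whether a given generating tuple of $\pi_1(M)$ is Nielsen equivalent to one carried by the spine of a Heegaard handlebody.
\end{cor}

\begin{proof}
The first claim is a case of Theorem \ref{thm:main}. Li's algorithm \cite[Theorem 1.2]{Li} produces a finite list containing every genus $n$ Heegaard splitting of $M$ up to isotopy. Compare the given tuple with those carried by the two sides of each splitting on the list.
\end{proof}

\section{Concluding remarks}

We have made no attempt to estimate the running time. Each of the $2n$ rounds in Corollary \ref{cor:large} calls for new quasiconvexity constants, and these are found by search. Note also that the argument replaces one path by another and does not deform it. It therefore says nothing about generators for the stabilizer of a tuple in $\mathrm{Aut}(F_n)$, which would be the counterpart of the Goeritz group.

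Two cases are not covered. Torsion spoils Lemma \ref{lemma:axis}, since an element of finite order may move very little at points far from a block. Cusps are a more serious matter. Heusener and Porti \cite{HP} showed that a hyperbolic two-bridge knot group has infinitely many Nielsen classes of generating pairs, so no finite graph $\mathcal N$ can meet every class. One would have to allow frames whose edges carry parabolic elements as parameters. We expect that this can be done.

\begin{conj}
Nielsen equivalence is decidable in the fundamental group of every finite-volume hyperbolic $3$-manifold.
\end{conj}

\appendix

\section{Factoring an exchange}

Here we prove Proposition \ref{prop:factor}. Let $\G=\trim(\Delta-e)$ and $\G'=\trim(\Delta-e')$ be distinct neighbors, and put $\G_0=\trim(\Delta-e-e')$. The edge $e'$ survives in $\G$, and $e$ in $\G'$, for otherwise $\G=\G'$. So each of $\G,\G'$ is obtained from $\G_0$ by attaching an arc or a {\em lollipop}, that is, a stem with a loop at its far end. Call these additions $a$ and $a'$. We regard a lollipop as the closed path that runs out along the stem, around the loop and back.

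The closed path of trivial value in $\Delta$ shows that $a$ and $a'$ are {\em parallel}: with suitable orientations, there are paths $\xi,\eta$ in $\G_0$ such that $\xi a\eta$ has the same ends and value as $a'$. Conversely, parallel additions to any graph give neighbors after trimming.

Take $\Lambda$ from Lemma \ref{lemma:track} with $R=6$, and induct on $w(\G)+w(\G')$.

\medskip
{\bf Case 1: $\G_0$ has girth at most $2\Lambda$.} A shortest cycle $Z$ of $\G_0/K$ lies in both carriers, and they are $[Z]$-equivalent. This is a step of the second kind.

\medskip
{\bf Case 2: $\G_0$ has a $6$-shortcut $(p,q)$ with $p$ plain and $w(p)\le\Lambda$.} As in Corollary \ref{cor:exists}, we may assume that $\ell(p)$ is bounded. The points where $a$ and $a'$ are attached cut $q$ into at most five pieces, and one of them is longer than $\cost(p)$. Exchange an edge of that piece along $p$, in both $\G$ and $\G'$. These are bounded exchanges, and they lower both weights. The additions $a,a'$ remain parallel, so the results are neighbors and induction applies.

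\medskip
{\bf Case 3: Tracks of taut paths in $\G_0$ are $(C,C)$-quasigeodesics.} By Lemma \ref{lemma:track} this is the only remaining case. We keep $\G_0$ fixed and change $a$ into $a'$ by bounded exchanges. We must check that the size of the addition never exceeds the larger of the sizes of $a$ and $a'$ by more than a bounded amount. Three observations will be used.

First, an arc can be {\em straightened} into any geodesic arc with the same ends and value, by bounded exchanges and with bounded excess in length. To see this, let $u$ be a geodesic word, $x$ a letter, and $v$ a geodesic word for $ux$. Then $ux$ and $v$ stay boundedly close at equal times. So we can pass from one to the other through words consisting of a prefix of $v$, a word of bounded length, and the corresponding suffix of $ux$. Apply this to successive prefixes of the arc. Stems and loops can be straightened in the same way.

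Second, distance in $X$ is coarsely convex. If two points move along geodesics at proportional speeds, their distance exceeds the linear interpolation of its initial and final values by at most a fixed multiple of $\delta$.

Third, lift a vertex of $\G_0$ to $X$, and let $Y$ be the set of ends of the lifts of paths in $\G_0$ that start there. We regard each point of $Y$ as marked by the vertex of $\G_0$ at which such a path ends. By the hypothesis of this case, $Y$ is quasiconvex with a bounded constant. Moreover, marked points at bounded distance are joined by the lift of a path of bounded length in $\G_0$. An end of an arc or stem can be slid along such a path by one bounded exchange.

\medskip
{\em Special Case: $a$ and $a'$ are arcs.} Since they are parallel, they have lifts that join the same two sets $Y,Y'$ of this kind, say from $u$ to $v$ and from $u'$ to $v'$. Straighten both. Move the two ends in bounded steps through marked points that stay near $[u,u']$ and $[v,v']$, at proportional speeds, and straighten after each step. Coarse convexity gives the required bound on the length.

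\medskip
It remains to change a lollipop into a parallel arc, with bounded excess in size. In this case $\G_0$ is connected. Lift the lollipop so that its stem runs from $u\in Y$ to a point $x$, and its loop from $x$ to $gx$. Let $H_0$ be the group of values of loops in $\G_0$, conjugated so as to preserve $Y$. Since $\G$ is a carrier, $H_0$ and $g$ generate $G$.

\medskip
{\bf Claim:} If $g\ne1$, the axis $A_g$ is at bounded distance from $Y$.

{\em Proof of Claim:} Let $[y,z]$ be a shortest geodesic from $Y$ to $A_g$, of length $t$. Its ends are nearest point projections of one another. So by Lemma \ref{lemma:axis} the broken paths
\[[z,y]\,[y,hy]\,[hy,hz]\qquad\text{and}\qquad [y,z]\,[z,g^kz]\,[g^kz,g^ky],\]
for $h\in H_0-\{1\}$ and $k\ne0$, are longer than the distance between their ends by at most a bounded amount.

An element $f\notin H_0$ can be written $h_0g^{k_1}h_1\cdots g^{k_j}h_j$, with $j\ge1$, with all $k_i\neq0$, and with $h_1,\dots,h_{j-1}$ nontrivial. Translates of these broken paths, overlapping in copies of $[y,z]$, together with geodesics $[y,h_0y]$ at the start and a translate of $[y,h_jy]$ at the end, form a path from $y$ to $fy$. It has length at least $2t$ and is a $t$-local quasigeodesic with bounded constants. If $t$ is large enough it is a global quasigeodesic, and $d(y,fy)>1$. The generating set $ySy^{-1}$ therefore lies in $H_0$. So $H_0=G$, and $Y$ contains every vertex of $X$. This contradicts the assumption that $t$ is large, and proves the Claim.

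\medskip
Choose a marked point $u'\in Y$ and a vertex $x'$ on $A_g$ at bounded distance from it. If $g=1$, take $u'=x'=u$. Points of the axis minimize displacement up to a bounded error, so
\[d(u',x')+d(x',gx')\le d(x,gx)+\text{a bounded amount}.\]
Move $u$ toward $u'$ and $x$ toward $x'$ at proportional speeds, straightening as before. The point $x$ can be moved to an adjacent vertex $x\sigma$, $\sigma\in S$, by two bounded exchanges: insert $\sigma\sigma^{-1}$ at the start of the loop, and then reattach the end of the loop at the vertex following $\sigma$. By coarse convexity, the size $d(u,x)+d(x,gx)$ never exceeds its initial value by more than a bounded amount.

The stem now has bounded length. Exchange the last edge of the loop along the path consisting of that edge followed by the reversed stem. This bounded exchange turns the lollipop into a parallel arc, and the Special Case completes the proof. \qed

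\end{document}
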